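\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\def\bl{\rule[-1mm]{2.4mm}{2.4mm}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\HH{\mathbb{H}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thrm}{\bf Theorem}
\newtheorem{lmm}{\bf Lemma}
\newtheorem{rmk}{\bf Remark}
\numberwithin{rmk}{section}
\numberwithin{lmm}{section}

\begin{document}

\title{Branch points as coordinates for the period mapping:\\ a short proof that 2D fibers are cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} {\small
We consider the period mapping on the universal cover of the moduli space of real genus two curves with a marked point on an oriented oval. A.B.~Bogatyrev showed that its fibers are cells by gluing them from polygons labeled by planar graphs. We give a short proof which needs no cell decomposition. Forgetting two of the six branch points embeds each fiber into a moduli space of real elliptic curves. The image is a convex polygon or a rectangle with finitely many parallel slits.}

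\section{Introduction}
A hyperelliptic curve with two marked points exchanged by the involution carries a distinguished differential of the third kind, all of whose periods are imaginary. These periods stay constant when one deforms a solution of a Chebyshev least deviation problem or of the Pell--Abel equation \cite{BBook,BG}. This is the reason for studying their level sets, the fibers of the period mapping.

For real curves of genus two, Bogatyrev \cite{B19} proved that every fiber is a cell. He encodes curves by weighted trees, lists the $1+5+9$ polyhedra of full dimension in the three moduli spaces, describes their faces, computes their sections by the fibers, and glues the sections together case by case. The gluing also rests on a continuity statement for degenerating trees whose proof is postponed in \cite{B19}; such degenerations were later analysed in \cite{B23}. We know of no other proof of the theorem.

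Our argument is as follows. Freeze four of the six branch points; they define an elliptic curve $E$. The periods are local coordinates for the two remaining points. When these points approach the boundary of their domain, the differential degenerates in an explicit way, and the limits of the periods are confined to a few straight lines. A covering argument then shows that the periods are global coordinates and determines their range. Hence a fiber is the set of curves $E$ that satisfy several inequalities.

The local ingredients are not new. The width function and the absence of cycles in its zero set come from \cite{BBook,B19}. Lemma \ref{Bound} is the classical argument behind the Bernstein and Bernstein--Walsh inequalities. Lemma \ref{Var} is the usual description of period preserving deformations, see \cite{GS} and \cite[Sect.~3]{BG}. Branch points serve as \emph{local} parameters of isoperiodic families in \cite{DS}. When all branch points are real, the theorem also follows from the classical conformal maps onto comb domains \cite{SY}. What we add is the global use of branch points as coordinates. All the lemmas are proved below.

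The paper is arranged as follows. Sect.~2 recalls the definitions and states the theorem. In Sect.~3 we examine how the differential responds to the motion of branch points. Sect.~4 provides coordinates on the moduli spaces of elliptic curves. In Sect.~5 we write down the fibers in those coordinates.

\section{Setting the problem}
\subsection{Curves and the distinguished differential}
We follow the conventions of \cite{B19}. For $1\le k\le g+1$, the moduli space ${\cal H}_g^k$ consists of the curves
$$
M:\quad w^2=D(x),
$$
where $D$ is a real monic polynomial of degree $2g+2$ with simple roots, exactly $2k$ of them real. The extreme real roots are normalized to $\pm1$, and the other roots serve as local coordinates. We write $J(x,w)=(x,-w)$ and $\bar J(x,w)=(\bar x,\bar w)$. The points at infinity where $w\sim\pm x^{g+1}$ are denoted by $\infty_\pm$, and the open upper half plane by $\HH$.

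There is a unique monic polynomial $q$ of degree $g$ such that all periods of
$$
d\eta=q(x)\,dx/w
$$
are imaginary. By uniqueness $q$ is real. It depends smoothly on $D$, since its coefficients solve a nondegenerate linear system. The function
$$
u=\re\int_{(1,0)}^{(x,w)}d\eta
$$
is single valued and harmonic on $M\setminus\{\infty_\pm\}$. It is odd with respect to $J$ and equals $\pm\log|x|+O(1)$ near $\infty_\pm$. Its modulus $W(x)=|u|$ is the \emph{width function}. These definitions do not depend on the normalization of the roots, and any branch point may be taken as the lower limit of integration.

\subsection{Labyrinths and periods}
Let $\Lambda_0,\dots,\Lambda_{k-1}$ be the real segments on which $D\le0$, from left to right. Join the branch points in $\HH$ to the ray $x>1$ by disjoint arcs $\Lambda_k,\dots,\Lambda_g$ in $\HH$, numbered from left to right by their feet. The collection $(\Lambda_0,\dots,\Lambda_g)$ is a \emph{labyrinth}. Curves equipped with an isotopy class of labyrinths form the universal cover ${\cal L}_g^k$ of ${\cal H}_g^k$. For $k\ge g$ the class is unique, so that ${\cal L}_g^k={\cal H}_g^k$.

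Cut the sphere along the labyrinth and its mirror image, and lift the result to the sheet of $M$ containing $\infty_+$. The boundary of this sheet consists of cycles $C_0,\dots,C_g$ running clockwise around the cuts. The \emph{period mapping} is
$$
\Pi=(\Pi_0,\dots,\Pi_g):\ {\cal L}_g^k\to\RR^{g+1},\qquad \Pi_s=i\int_{C_s}d\eta .
$$
By the residue theorem it takes values in the hyperplane $\sum\Pi_s=2\pi$, which we regard as its target.

Contract the cycles to the cuts. For $s<k$ we have $w=(-1)^{g-s}i\sqrt{|D|}$ on the upper bank of $\Lambda_s$, and therefore
\be\label{mu}
\Pi_s=\int_{\Lambda_s}\mu(x)\,dx,\qquad
\mu(x):=\frac{2(-1)^{g-s}q(x)}{\sqrt{|D(x)|}},\quad x\in\Lambda_s .
\ee
If $k\le g$, then
\be\label{last}
\Pi_g=4\im\int d\eta ,
\ee
where the path follows the right bank of $\Lambda_g$ from its foot, at which $w>0$, to the branch point.

\subsection{Statement of the main result}
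A fiber is the inverse image of a point in the range of $\Pi$.

\begin{thrm}\label{Main}
For $k=1,2,3$, every fiber of the period mapping on ${\cal L}_2^k$ is diffeomorphic to $\RR^2$.
\end{thrm}

\section{Motion of branch points}
\subsection{Consequences of the maximum principle}
Being odd, $u$ vanishes at the branch points. Hence $W$ is subharmonic in the whole plane. It also vanishes on each real segment $\Lambda_s$, because $d\eta$ is imaginary there.

\begin{lmm}\label{Bound}
Let $\Lambda_s=[e,e']$, $s<k$, and let $G$ be the Green function of the complement of this segment with pole at infinity. Then $W\le G$ everywhere, and
\be\label{dom}
|\mu(x)|\le\frac{2}{\sqrt{(x-e)(e'-x)}},\qquad e<x<e'.
\ee
If $g>0$, then $\int_{\Lambda_s}|\mu|\,dx<2\pi$.
\end{lmm}
{\bf Proof.} The difference $W-G$ is subharmonic outside the segment, zero on it, and bounded near infinity. Thus $W\le G$. Comparison of the normal derivatives on the segment gives (\ref{dom}). The right hand side of (\ref{dom}) has integral $2\pi$. Equality throughout would mean $D=q^2(x-e)(x-e')$, which is impossible for $g>0$ since the roots of $D$ are simple. ~~\bl

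\begin{lmm}\label{Zeros}
1) If $k=g+1$, then $q$ does not vanish at any branch point.\\
2) If $g\le2$, then $q$ does not vanish at any non-real branch point.
\end{lmm}
{\bf Proof.} In a gap between two consecutive real segments $d\eta$ is real, and $u$ vanishes at both ends. So $q$ has a zero inside each of the $k-1$ gaps. This proves 1).

Suppose $q(b)=0$ at a branch point $b\in\HH$. Then $g=2$ and $q=(x-b)(x-\bar b)$ has no real zeros, so $k=1$. Let $a$ be the other branch point in $\HH$. The zero set of $W$ is a finite compact graph, and it has no cycles by the maximum principle. Exactly $n+2$ of its arcs meet at a point where $(d\eta)^2$ has order $n$. This gives three arcs at $b,\bar b$, one arc at $\pm1,a,\bar a$, and two arcs elsewhere. In particular $[-1,1]$ is a component of the graph. The graph has no other real points, because $u$ is strictly monotone along the two outer rays. So the component of $b$ is a tree in $\HH$ with a vertex of degree three. It must have three ends, but only $a$ is available. ~~\bl

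\subsection{Isoperiodic variations}
A dot denotes the derivative along a tangent vector to ${\cal L}_g^k$, taken at fixed $x$.

\begin{lmm}\label{Var}
If $\dot\Pi=0$, then there is a real polynomial $p$ of degree at most $g+1$ such that
\be\label{p}
(q/w)^{\displaystyle\cdot}\,dx=d(p/w),\qquad p(e)=-q(e)\,\dot e\quad\mbox{for each branch point } e.
\ee
If, moreover, $g+2$ branch points are at rest and $q\ne0$ at the others, then the tangent vector is zero.
\end{lmm}
{\bf Proof.} The differential $\omega=(q/w)^{\displaystyle\cdot}\,dx$ is regular at $\infty_\pm$. At the branch points it has at most double poles, without residues since it is odd with respect to $J$. Its periods are the derivatives of those of $d\eta$, hence imaginary.

Split $H_1(M,\RR)$ into the even and odd parts under $\bar J$. Since $\bar J^*\omega=\bar\omega$, the periods over even classes are also real, so they vanish. The odd part is isotropic for the intersection form and thus has dimension at most $g$. The cycles $C_0,\dots,C_g$ are odd and cut $M$ into two connected pieces, so they span it. Hence the periods over odd classes vanish as well.

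Therefore $\omega$ has a meromorphic primitive which is odd with respect to $J$. It is finite at $\infty_\pm$ and has at most simple poles at the branch points, so it equals $p/w$ with $\deg p\le g+1$. The odd primitive is unique, so $p$ is real. Comparison of the coefficients of $(x-e)^{-3/2}$ gives the value $p(e)$. If $g+2$ branch points are at rest, then $p=0$, and $q(e)\dot e=0$ for all $e$. ~~\bl

\subsection{Degenerations}
\begin{lmm}\label{Deg}
Let curves $M_n\in{\cal H}_g^k$, with polynomials $D_n,q_n$, have one real segment $\Lambda_s$ in common.\\
1) If two branch points tend to the same finite point and the others stay away from it, then the period of $d\eta$ over a small circle around that point tends to zero.\\
2) Let $D_n=D\,Q_n$, where $Q_n$ is a monic quadratic and $N:\ y^2=D(x)$ is a fixed curve with real branch points and distinguished differential $q_Ndx/y$. If both roots of $Q_n$ tend to $x_0\in\RR$, then
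$$
q_n\to(x-x_0)\,q_N .
$$
If the roots are $b_n,\bar b_n$ and $b_n\to\infty$, then along a subsequence
$$
q_n/|b_n|\to t\,q_N\quad\mbox{for some } t\in[-1,1].
$$
\end{lmm}
{\bf Proof.} By Lemma \ref{Bound} we have $|u_n|\le G$, where $G$ does not depend on $n$.

1) A branch of $u_n$ is harmonic in an annulus with fixed outer radius and with inner radius tending to zero. Its mean over the circle of radius $r$ is $A_n+B_n\log r$, where $2\pi iB_n$ is the period. The means are uniformly bounded, so $B_n\to0$.

2) Choose the root so that $\sqrt{Q_n}\to x-x_0$ away from $x_0$ in the first case, and $\sqrt{Q_n}/|b_n|\to1$ in the second. The substitution $w=y\sqrt{Q_n}$ turns the $u_n$ into odd harmonic functions on larger and larger parts of $N$. They are locally uniformly bounded, so every subsequence has a further subsequence converging, with derivatives, to an odd harmonic function $u$ with $|u|\le G$.

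In the first case $u_n-u_N$ is harmonic also at $\infty_\pm$, and so is bounded there uniformly in $n$ by the maximum principle. Thus $u-u_N$ is bounded on $N$; put $t=1$. In the second case the bound $|u|\le G$ gives $u=t\log|x|+O(1)$ at $\infty_+$ with $|t|\le1$, and $u-tu_N$ is bounded. In both cases $u-tu_N$ extends harmonically to the compact curve $N$. Being odd, it is zero. Differentiating, we get $q_n/\sqrt{Q_n}\to tq_N$ along the subsequence. In the first case the limit does not depend on the subsequence, so the whole sequence converges. ~~\bl

\medskip
Suppose in particular that $M$ is obtained from $N$ by adding the branch points $b\in\HH$ and $\bar b$. The two curves have the same real segments, and (\ref{mu}) gives
\be\label{lim}
\begin{array}{ll}
\mu_M(x)\to\sgn(x_0-x)\,\mu_N(x)\quad&\mbox{as } b\to x_0\in\RR,\\[1mm]
\mu_M(x)\to-t\,\mu_N(x)&\mbox{as } b\to\infty\mbox{ along a subsequence.}
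\end{array}
\ee
Both limits hold in $L^1$, because the convergence is dominated by (\ref{dom}).

\subsection{Boundary values of a planar map}
A \emph{boundary value} of a map $f:X\to\RR^2$ is a limit of $f(x_n)$, where $x_n$ leaves every compact subset of $X$.

\begin{lmm}\label{Cov}
Let $f$ be a bounded local homeomorphism from a connected surface $X$ to the plane, and let a closed set $Z$ contain all its boundary values. Then $f$ is a finite covering (possibly empty) over each component of $\RR^2\setminus Z$, and $f(X)$ misses the closure of every unbounded component. If $Z$ consists of three lines bounding a triangle, then $f$ is a homeomorphism onto the open triangle.
\end{lmm}
{\bf Proof.} Over a component of $\RR^2\setminus Z$ the map is a proper local homeomorphism, hence a finite covering. Over an unbounded component it has no sheets, since $f$ is bounded. The set $f(X)$ is open, so it misses the closure of such a component too. For three lines this leaves only the open triangle, and a connected covering of a triangle has one sheet. ~~\bl

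\section{Coordinates for elliptic curves}
\subsection{Two real ovals}
Let $E\in{\cal H}_1^2$ have branch points $-1<\alpha<\beta<1$. Denote its periods by $m_0$ and $m_1$, so that $m_0+m_1=2\pi$, and put $\psi=2\arccos\beta$.

\begin{lmm}\label{E2}
The map $(\psi,m_1)$ is a diffeomorphism of ${\cal H}_1^2$ onto the triangle $0<\psi<m_1<2\pi$.
\end{lmm}
{\bf Proof.} Fix $\beta$. Lemmas \ref{Zeros} and \ref{Var} show that $\partial m_1/\partial\alpha\ne0$. By Lemma \ref{Deg}, $q\to x+1$ as $\alpha\to-1$, and $q\to x-\beta$ as $\alpha\to\beta$. By dominated convergence, $m_1$ tends respectively to
$$
\int_\beta^1\frac{2\,dx}{\sqrt{(x-\beta)(1-x)}}=2\pi
\qquad\mbox{and}\qquad
\int_\beta^1\frac{2\,dx}{\sqrt{1-x^2}}=\psi .\qquad\bl
$$

\subsection{One real oval}
For $a\in\HH$ let $E_a\in{\cal H}_1^1$ have branch points $\pm1,a,\bar a$, and let $\mu_a$ be its density (\ref{mu}). Put
$$
m=\frac{\Pi_1(E_a)}{4\pi}=\frac12-\frac1{4\pi}\int_{-1}^1\mu_a\,dx,
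\qquad \phi=\arg\frac{a-1}{a+1}\in(0,\pi).
$$
We also need the function
\be\label{h}
h_a(x_0)=\frac12-\frac1{4\pi}\int_{-1}^1\sgn(x_0-x)\,\mu_a(x)\,dx,\qquad x_0\in\RR .
\ee
It is continuous, and positive by Lemma \ref{Bound}. It equals $m$ for $x_0\ge1$ and $1-m$ for $x_0\le-1$. So its minimum $h(a)$ satisfies $0<h(a)\le\min(m,1-m)$.

\begin{lmm}\label{E1}
1) The map $(m,\phi)$ is a diffeomorphism of $\HH$ onto $(0,1)\times(0,\pi)$.\\
2) For fixed $m$, the value $h(a)$ is non-increasing in $\phi$ and tends to $\min(m,1-m)$ as $\phi\to0$.
\end{lmm}
{\bf Proof.} 1) Write $q=x-z$ with $z$ real, and take a tangent vector with $\dot m=0$. The points $\pm1$ are at rest, so in (\ref{p}) we have $p=\lambda(x^2-1)$ with $\lambda$ real. Hence
$$
\dot a=-\lambda\,\frac{a^2-1}{a-z},\qquad
\dot\phi=\im\frac{2\dot a}{a^2-1}=\frac{2\lambda\im a}{|a-z|^2}.
$$
Thus $\dot\phi=0$ forces $\dot a=0$, and $(m,\phi)$ is a local diffeomorphism. Apply (\ref{lim}) to the curve $N:\ y^2=x^2-1$, for which $\mu_N=2/\sqrt{1-x^2}$. It gives
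\be\label{ends}
m\to0\ \mbox{ as } a\to x_0\ge1,\qquad m\to1\ \mbox{ as } a\to x_0\le-1 .
\ee
The level lines of $\phi$ are circular arcs from $1$ to $-1$. Along each of them $m$ therefore runs strictly monotonically from $0$ to $1$.

2) For $|x_0|<1$ we have $h_a(x_0)=m+\frac1{2\pi}\int_{x_0}^1\mu_a\,dx$. If $\dot m=0$, then (\ref{mu}) and (\ref{p}) give $\dot\mu_a\,dx=-2\,d(p/\sqrt{|D|})$, whence
$$
\dot h_a(x_0)=-\frac{\lambda\sqrt{1-x_0^2}}{\pi|x_0-a|}.
$$
Since $\lambda$ has the sign of $\dot\phi$, every value $h_a(x_0)$ is non-increasing in $\phi$, and so is the minimum.

As $\phi\to0$, the point $a$ can accumulate only at infinity or at real points with $|x_0|\ge1$. For fixed $m$ the latter is excluded by (\ref{ends}), so $a\to\infty$. By (\ref{lim}), any such sequence has a subsequence along which $\mu_a$ tends in $L^1$ to a function of constant sign. Then $h_a(\cdot)$ tends uniformly to a monotone function with end values $1-m$ and $m$. ~~\bl

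\section{Fibers for genus two curves}
In each of the three cases we freeze the four branch points of an elliptic curve $E$ and move the other two. By Lemmas \ref{Zeros} and \ref{Var}, $\Pi$ is a local diffeomorphism as a function of the moving points. Consequently $(E,\Pi)$ is a local diffeomorphism on the four-dimensional space ${\cal L}_2^k$. We shall see that it is injective. The fiber over a value $\Pi^*$ is then diffeomorphic to the open set of those $E$ for which this value is attained.

\subsection{Three real ovals}
Let the branch points be $-1<\alpha<\beta<e<e'<1$. Freeze the curve $E$ with branch points $-1,\alpha,\beta,1$. The map $(e,e')\mapsto\Pi$ is bounded by Lemma \ref{Bound}. Let $(e,e')$ tend to a boundary point of its domain $\beta<e<e'<1$.
\begin{itemize}
\item If $e$ and $e'$ have the same limit, then Lemma \ref{Deg}(2) gives $\mu\to\mu_E$ on $[-1,\alpha]$. So $\Pi_0\to m_0$.
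\item Otherwise $e\to\beta$ or $e'\to1$. Then Lemma \ref{Deg}(1) gives $\Pi_1\to0$ or $\Pi_2\to0$.
\end{itemize}
By Lemma \ref{Cov} the map is a diffeomorphism onto the triangle
\be\label{T3}
\Pi_0>m_0,\qquad\Pi_1>0,\qquad\Pi_2>0 .
\ee
For fixed $\Pi=\Pi^*$ these conditions are linear in $m_0=2\pi-m_1$. In the coordinates of Lemma \ref{E2} the fiber is therefore an open convex polygon.

\subsection{Two real ovals}
Let the branch points be $-1<\alpha<\beta<1$ and $b,\bar b$. Freeze the same curve $E$. The map $b\mapsto(\Pi_0,\Pi_1)$ is bounded on $\HH$ by Lemma \ref{Bound}. Its boundary values are read off from (\ref{lim}).
\begin{itemize}
\item If $b\to x_0\ge\alpha$, then $\Pi_0\to m_0$.
\item If $b\to x_0\le\beta$, then $\Pi_1\to-m_1$.
\item If $b\to\infty$, then every limit has the form $-t(m_0,m_1)$.
\end{itemize}
By Lemma \ref{Cov} the map is a diffeomorphism onto the triangle
\be\label{T2}
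\Pi_0<m_0,\qquad\Pi_1>-m_1,\qquad m_0\Pi_1<m_1\Pi_0 .
\ee
For fixed $\Pi=\Pi^*$ these conditions are again linear in $m_1$, so the fiber is an open convex polygon.

\subsection{One real oval}
Let $b$ and $a$ be the branch points in $\HH$ at which $\Lambda_1$ and $\Lambda_2$ end. We freeze $E=E_a$, write $m=m(a)$, and record the periods by
$$
\sigma=\frac{\Pi_1+\Pi_2}{4\pi}=\frac12-\frac1{4\pi}\int_{-1}^1\mu\,dx,
\qquad\rho=\frac{\Pi_2}{4\pi}.
$$
The number $\sigma$ does not depend on the labyrinth, and $0<\sigma<1$ by Lemma \ref{Bound}.

\subsubsection{Dependence on the labyrinth}
The part of $M$ over $\HH$ is an annulus. Its core $\gamma$ lies over a loop around $a$ and $b$. Push this loop to the real axis and a large semicircle. These contribute $-\Pi_0/2$ and $\pi$ to the imaginary part of the integral, so $\int_\gamma d\eta=\pm2\pi i\sigma$. Since $d\eta$ is real on the ray $x>1$, formula (\ref{last}) yields
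\be\label{rho}
\rho\equiv\frac1\pi\im\int_{x_1}^a d\eta\pmod{2\sigma}
\ee
for \emph{any} path in $\HH$ that starts at a point $x_1>1$ with $w>0$. For $E_a$ the same expression equals $m$, because the part of $E_a$ over $\HH$ is a disc.

The pure braid group on two strands is infinite cyclic. So the labyrinths with given $a$ and $b$ differ by the powers of one full twist, which is produced by carrying $b$ once around $a$. This twist adds $\pm\gamma$ to the path in (\ref{last}), and hence adds $\pm2\sigma$ to $\rho$. Thus these labyrinths correspond bijectively to the values of $\rho$ in the class (\ref{rho}). It follows that
$$
\Phi_a(b)=\sigma\exp\left(2\pi i\,\frac{m-\rho}{2\sigma}\right)
$$
is a single valued, bounded local diffeomorphism of $\HH\setminus\{a\}$ to $\mathbb{C}\setminus\{0\}$. Its argument changes by $\pm2\pi$ when $b$ goes once around $a$.

\subsubsection{The range for a frozen elliptic curve}
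\begin{lmm}\label{Star}
The map $\Phi_a$ is a diffeomorphism of $\HH\setminus\{a\}$ onto the domain
$$
\Omega_a=\{re^{2\pi i\theta}:\ 0\le\theta<1,\ 0<r<R(\theta)\},
$$
where $R(0)=h(a)$ and
\be\label{R}
\frac1{R(\theta)}=\frac\theta m+\frac{1-\theta}{1-m},\qquad 0<\theta<1 .
\ee
\end{lmm}
{\bf Proof.} There are three kinds of boundary values.

(a) Let $b\to a$. Then $\sigma\to0$ by Lemma \ref{Deg}(1) applied to $\gamma$, so $\Phi_a\to0$.

(b) Let $b\to x_0\in\RR$. Then $\sigma\to h_a(x_0)>0$ by (\ref{lim}) and (\ref{h}). Use a fixed path in (\ref{rho}) with $x_1>\max(1,x_0)$. By Lemma \ref{Deg}(2) the right hand side of (\ref{rho}) tends to $m$. So $\Phi_a\to h_a(x_0)$. These values fill a segment $Y=h_a(\RR)$ of the positive axis, which has left end $h(a)$ and contains $m$ and $1-m$.

(c) Let $b\to\infty$. Along a subsequence, by Lemma \ref{Deg}(2), the right hand side of (\ref{rho}) for a fixed path tends to $tm$. By (\ref{lim}), with the same $t\in[-1,1]$,
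$$
\sigma\to r:=\frac{1-t}2\,m+\frac{1+t}2\,(1-m).
$$
So $\Phi_a\to re^{2\pi i\theta}$, where $\theta=(1-t)m/(2r)$ and $1-\theta=(1+t)(1-m)/(2r)$. Here $0\le\theta\le1$ and $\theta/m+(1-\theta)/(1-m)=1/r$. The limit therefore lies on the closure $S$ of the spiral arc $r=R(\theta)$, $0<\theta<1$, which joins $1-m$ to $m$.

The complement of $Z=\{0\}\cup Y\cup S$ has two components: $\Omega_a$, and an unbounded one whose closure contains $S$. By Lemma \ref{Cov}, $\Phi_a$ omits that closure and is a finite covering over $\Omega_a$.

To count the sheets, extend $\Phi_a$ continuously by $\Phi_a(a)=0$ and fix a small circle around $a$. The limits in (b) and (c) are nonzero, so all preimages of a sufficiently small value lie inside the circle. The Jacobian has constant sign on $\HH\setminus\{a\}$. Hence the number of these preimages is the modulus of the winding number of $\Phi_a$ along the circle, which is one.

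It remains to see that $Y$ is omitted. Suppose $\Phi_a(b_0)\in Y$. The image of a small disc around $b_0$ is open, and by (b) it contains the images of some points $b$ arbitrarily close to the real axis. So a nonempty open set of values is attained twice. This is impossible, because $Z$ is nowhere dense and values outside $Z$ are attained at most once. ~~\bl

\subsubsection{The fiber}
The values $a,\sigma,\rho$ determine $b$ by Lemma \ref{Star}, and then $\rho$ determines the labyrinth. So $(E,\Pi)$ is injective. The fiber over a given value $(\sigma,\rho)$ is diffeomorphic to the open set
$$
U=\left\{a\in\HH:\ \sigma\exp\left(2\pi i\,\frac{m(a)-\rho}{2\sigma}\right)\in\Omega_a\right\}.
$$
We describe $U$ in the coordinates $(m,\phi)$ of Lemma \ref{E1}. Tile the $m$-axis by intervals of length $2\sigma$ with centers $c\in\rho+\sigma+2\sigma\ZZ$.

If $m$ is inside the tile with center $c$, then $\theta=(m-c+\sigma)/(2\sigma)$. By (\ref{R}), the condition $\sigma<R(\theta)$ reduces to $\sigma<m+c-2mc$. It does not involve $\phi$. So the part of $U$ over the open tile is $I_c\times(0,\pi)$, where
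$$
I_c=\{m\in(0,1):\ |m-c|<\sigma<m+c-2mc\}
$$
is an open interval or is empty.

If $m$ is an end of a tile, then $\theta=0$ and the condition is $\sigma<h(a)$. By Lemma \ref{E1}(2) it has no solutions unless $\sigma<m<1-\sigma$. In that case the solutions $\phi$ form a nonempty interval with left end $0$.

These pieces fit together because of the identities
\be\label{id}
m+c-2mc=(m-c)+2c(1-m)=(c-m)+2m(1-c).
\ee
They show that $I_c$ is empty unless $0<c<1$. Let $c_1<\dots<c_n$ be the centers in $(0,1)$. The ends of tiles that lie in $(\sigma,1-\sigma)$ are exactly the points
$$
d_j=c_j+\sigma=c_{j+1}-\sigma,\qquad j=1,\dots,n-1 .
$$
By (\ref{id}), the inequality $\sigma<m+c-2mc$ holds at $m=d_j$ both for $c=c_j$ and for $c=c_{j+1}$. So $d_j$ is the right end of $I_{c_j}$ and the left end of $I_{c_{j+1}}$. The intervals $I_{c_j}$ and the points $d_j$ therefore make up a single open interval $I$, and
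$$
U=\big(I\times(0,\pi)\big)\setminus\bigcup_{j=1}^{n-1}\{d_j\}\times[\phi_j,\pi),
\qquad 0<\phi_j\le\pi .
$$
The homotopy $(m,\phi)\mapsto(m,\tau\phi)$, with $\tau$ decreasing from $1$ to a small positive value, moves $U$ within itself into a rectangle contained in $U$. Thus $U$ is connected and simply connected. By the Riemann mapping theorem it is diffeomorphic to $\RR^2$, as are the convex polygons found for $k=2,3$. This proves Theorem \ref{Main}. ~~\bl

\begin{rmk}\rm
The proof also returns the range of $\Pi$. For $k=3$ and $k=2$ it is the union of the triangles (\ref{T3}), respectively (\ref{T2}), over $0<m_1<2\pi$. For $k=1$, the value $m+c-2mc$ lies between $c$ and $1-c$. Together with (\ref{id}) this shows that $I_c$ is nonempty exactly when $c$ or $c+\sigma$ lies in $(\sigma,1)$. So the range is the union of the images of the triangle $0<\sigma<\rho<1$ under the powers of the shear $\rho\mapsto\rho+\sigma$. All three answers agree with \cite[Sect.~5.2]{B19}.
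\end{rmk}

\section{Conclusion}
An elliptic curve and the periods together form a global chart on each of the spaces ${\cal L}_2^k$, and in this chart the fibers are elementary plane domains. The argument relies on the genus being two. In genus three the polynomial $q$ may vanish at a non-real branch point, as it does for the exceptional graph shown in \cite{B19}, so Lemma \ref{Zeros}(2) fails. We make no claim about Bogatyrev's conjecture that the components of the fibers are cells in every genus.

\end{document}
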